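\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newcommand{\1}[1]{\mathbf{1}\left[#1\right]}
\newcommand{\E}{\operatorname*{\mathbb{E}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Gnp}{\mathcal{G}(n,k/n)}
\newcommand{\OPT}{\mathsf{OPT}^{\mathsf{private}}}
\newcommand{\Pdir}{\mathsf{PoRU}^{\mathsf{dir}}}
\newcommand{\Pall}{\mathsf{PoRU}^{\mathsf{all}}}
\newcommand{\kER}{k\text{-}\mathsf{ER}}
\newcommand{\Head}{\mathsf{Head}}
\newcommand{\Tail}{\mathsf{Tail}}
\newcommand{\KL}{\mathrm{KL}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}{Definition}[section]

\title{The Price of Leakage for Bayesian Persuasion\\ on Random Networks}
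\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sender privately signals to $n$ receivers, and the signals then leak along a random network of average degree $k$ that the sender does not know. We determine how much of the value of private Bayesian persuasion survives, in the model of Haghtalab, Qiao and Yang. On the Erd\H{o}s--R\'enyi network $\Gnp$, for all $1\le k\le n$, the worst-case multiplicative loss is as follows.
\begin{itemize}
\item[-] For supermodular sender utilities, it is $k\cdot 2^{\sqrt{2\log_2(n/k)}}$ up to polylogarithmic factors.
\item[-] For arbitrary monotone utilities, it is $\exp\big(\Theta(\sqrt{\ln n\cdot\ln(k+\ln n)})\big)$. When $k\le\ln n$, it is $\exp\big((1/\sqrt2+o(1))\sqrt{\ln n\ln\ln n}\big)$.
\end{itemize}
The lower bounds hold for all signaling schemes, including those that encrypt or secret-share their messages. The upper bounds are attained by one-bit action recommendations, and hold for every sufficiently spread-out leakage distribution. Thus the loss is unbounded already at one leak per receiver on average, yet it remains $n^{o(1)}$ under $n^{o(1)}$ random leaks, whereas $\log_2 n$ adversarial leaks can cost a factor $\Omega(n)$.

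We also answer two questions left open by Haghtalab, Qiao and Yang. We find the price of their fixed-degree Erd\H{o}s--R\'enyi model for supermodular utilities and $k\le n^{1/4}$, and we show that on a known network, two-signal schemes can be worse than general ones by a factor $\Theta(n)$.
\end{abstract}

\section{Introduction}

In Bayesian persuasion~\cite{KG11}, an informed sender commits to a way of disclosing information in order to steer the decisions of rational receivers. A seller who knows the quality of a product, for instance, chooses what each advertisement reveals about it. With many receivers it pays to tell them different things: private persuasion~\cite{AB19} can outperform a public announcement by a factor linear in the number $n$ of receivers~\cite{DX17,HQY25}.

Buyers talk to each other, however, and the seller rarely knows who talks to whom. Haghtalab, Qiao and Yang~\cite{HQY25} initiated the study of persuasion that is robust to such leakage. They showed that if recommendations must survive \emph{any} $k$ leaked signals, the sender can lose a factor $\Theta(\min\{2^k,n\})$, so that logarithmically many leaks can erase the whole advantage of privacy. For supermodular utilities they obtained a loss of $O(k)$ under three random patterns in which only $k$ signals leak in the entire population.

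This leaves open the case closest to a social network, in which everyone hears from their own random acquaintances. For that case, no bound better than the adversarial one was known, and neither was any lower bound. It was also unclear which schemes one should use. The lower bounds of~\cite{HQY25} for random leakage cover only a subclass of the two-signal schemes, and their paper shows that larger signal spaces can do strictly better. In fact, on many known networks, secret sharing removes the effect of leakage completely~\cite{BTXZ22,GP25}.

In this paper we find the price of leakage on an Erd\H{o}s--R\'enyi network, with no restriction on the scheme. We also show that plain recommendations come close to the best worst-case guarantee available to any scheme.

\subsection{Demonstrative Examples}

We first explain informally where the quantity $k\cdot2^{\sqrt{2\log(n/k)}}$ comes from. Throughout, $\log$ is to base $2$.

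\paragraph{A typical buyer.}
Order the buyers from the most credulous to the most skeptical, and suppose that the seller has increasing returns to scale. The optimal private scheme recommends a good product to everyone. It recommends a bad product to the buyers $1,\dots,j$, for a random cutoff $j$. A buyer who overhears a negative recommendation then knows that the product is bad. To prevent this, the seller must send \emph{decoys}: recommendation profiles in the good state that look locally like a cutoff. A buyer who overhears $k$ random signals locates $j$ to within about $n/k$ positions. About $k$ decoy cutoffs suffice to fool such a buyer, at the cost of a factor $k$.

\paragraph{The luckiest buyer.}
The seller may need every buyer near the cutoff, and some buyers are better informed than others. With probability about $\prod_{t\le r}2^{-t}\approx 2^{-r^2/2}$, a buyer overhears signals at distances $n/k,\ n/(2k),\ \dots,\ n/(2^rk)$ from the cutoff. This buyer has run $r$ further steps of binary search by accident, and each step doubles the cost of the decoys. Among the $n/k$ buyers near the cutoff, the luckiest has $r\approx\sqrt{2\log(n/k)}$.

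\paragraph{Why encryption does not help.}
The seller might secret-share the recommendations, so that a signal is meaningful only together with about $k$ others. But the seller does not know whose signals a buyer $x$ will overhear. Almost every typical set $W$ of signals must therefore unlock the recommendation of $x$. A buyer who overhears $W$ and a few additional signals can use $W$ to unlock each of those in turn, and can still run the search.

\subsection{Our Results}

Following~\cite{HQY25}, we measure the \emph{price of robust downstream utility}: the optimal private utility divided by the optimal expected utility when receivers best respond to everything they see. We write $\Pdir$ when the sender is limited to direct (two-signal) schemes, as in~\cite{HQY25}, and $\Pall$ when the signal spaces are arbitrary. Let
\[
\Phi=k\cdot2^{\sqrt{2\log(n/k)}}\qquad\text{and}\qquad \Psi=\sqrt{\ln n\cdot\ln(k+\ln n)} .
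\]
Table~\ref{tab} gives the worst case of these prices over instances with $n$ receivers.

\begin{table}[htbp]
\centering\footnotesize
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|l|l|lr|lr|}
\hline
Leakage & Schemes & \multicolumn{2}{c|}{Supermodular utilities} & \multicolumn{2}{c|}{Monotone utilities}\\
\hline
Any $k$-spread model & direct & $\tilde O(\Phi)$ & Thm~\ref{thm:up-super} & $e^{O(\Psi)}$ & Thm~\ref{thm:up-mono}\\
\hline
$\Gnp$ & direct or all & $\tilde\Theta(\Phi)$ & Thm~\ref{thm:low-super} & $e^{\Theta(\Psi)}$ & Cor~\ref{cor:mono}\\
\hline
$\kER$, $k\le n^{1/4}$ & direct & $\tilde\Theta(\min\{2^k,\Phi\})$ & Thm~\ref{thm:kER} & $e^{O(\Psi)}$ & Thm~\ref{thm:up-mono}\\
\hline
\end{tabular}
\caption{\footnotesize Bounds on the price of robust downstream utility. Tildes hide powers of $\log n$. In the model $\kER$ of~\cite{HQY25}, each receiver sees exactly $k$ random other signals. The previous bound for that model and supermodular utilities was $O(\min\{2^k,n\})$, with no lower bound.}
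\label{tab}
\end{table}

\paragraph{Upper bounds.}
A leakage distribution is \emph{$k$-spread} if each receiver sees any given $a$ other signals with probability at most $(k/n)^a$. Up to a factor $2$ in $k$, this covers all four random models of~\cite{HQY25}, as well as any network of maximum in-degree $k$ on which the receivers are placed at random. We transform an optimal private scheme into one direct scheme that works for all $k$-spread distributions simultaneously. For supermodular utilities, it is explicit and does not depend on the utility function.

\paragraph{Lower bounds.}
On $\Gnp$, directed or undirected, no scheme improves on the supermodular guarantee by more than a polylogarithmic factor. For monotone utilities, we match the exponent up to a constant factor for all $k$, and up to $1+o(1)$ for $k\le\ln n$. For both classes, the price is $n^{o(1)}$ if and only if $k=n^{o(1)}$, and it exceeds every power of $\log n$ even at $k=1$.

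\paragraph{The power of two signals.}
In the model $\kER$, the price of direct schemes is $\Theta(2^k)$ for $k\le\sqrt{\log n}$. A few random leaks are thus as harmful as adversarial ones. For supermodular utilities the exponential growth stops at $k\approx\sqrt{2\log n}$. Finally, \cite{HQY25} asks whether two-signal schemes always give a constant approximation to the optimal scheme. They do not: the worst-case gap is $\Theta(n)$ (Proposition~\ref{prop:sep}).

\subsection{Related Works}

\paragraph{Leakage-robust persuasion.}
The closest work is~\cite{HQY25}, and we use three of its ideas. The first is to scale down the scheme in the bad state while adding noise in the good state. The second is to look at windows of $n/k$ consecutive receivers. The third is the binary-search partition behind its adversarial lower bound. Our main additions are a reduction from monotone utilities to prefixes with sparse exceptions, decoys at many scales, and a way to carry out the search inside a random neighborhood without knowing what the signals mean.

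\paragraph{Information spillover in networks.}
Galperti and Perego~\cite{GP25} and Babichenko, Talgam-Cohen, Xu and Zabarnyi~\cite{BTXZ22} use secret sharing to characterize what a sender can do on a known network. In particular, the private optimum is attainable whenever no receiver sees everything that another one sees~\cite{BTXZ22}. Other work on known networks studies the effect of adding links~\cite{KT24,KTZ25} and computation on hierarchies~\cite{Zab26}. Zhang~\cite{Zha24} studies persuasion on random networks in a different model, where one message spreads from a few seeds.

\paragraph{Learning theory.}
A decoy distribution plays a role similar to a probabilistic representation in private learning~\cite{BNS19,AMSY24}. Spreadness weakens binary search here much as smoothness does in online learning~\cite{HRS20}. The term ``spread'' is borrowed from probabilistic combinatorics~\cite{FKNP21}.

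\section{Model and preliminaries}

\subsection{Private Persuasion with Leakage}

We use the model of~\cite{AB19,HQY25}. The state is $\omega_1$ with probability $\lambda\in(0,1)$ and $\omega_0$ otherwise. The receivers $N=[n]$ have \emph{persuasion levels} $1\ge\theta_1\ge\dots\ge\theta_n\ge0$. If $S$ is the set of receivers who adopt, the sender earns $V(S)$, where $V$ is monotone and $V(\emptyset)=0<V(N)$. We call $V$ supermodular if also $V(S)+V(S')\le V(S\cup S')+V(S\cap S')$ for all $S,S'$.

A \emph{scheme} consists of a finite signal space for each receiver and two distributions $\mu_0,\mu_1$ over signal profiles $s$, one for each state. It is \emph{direct} if every signal space is $\{0,1\}$. In that case we identify a profile with the set of receivers who get $1$. For $T\subseteq N$, let $\mu_b(s_T)$ be the $\mu_b$-probability that the signals on $T$ equal $s_T$. By Bayes' rule, a receiver $i$ who overhears the signals of a set $W$ takes the action
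\[
a_i(W,s)=\1{\mu_0(s_T)\le\theta_i\,\mu_1(s_T)},\qquad T=W\cup\{i\},
\]
where $1$ means adoption. This is defined for every $W\subseteq N$. Summing over the values of $s_T$, we see that for every event $F$ determined by $s_{W\cup\{i\}}$,
\begin{equation}\label{eq:bayes}
\Pr_{s\sim\mu_0}\big[F\text{ and }a_i(W,s)=1\big]\le\theta_i\Pr_{s\sim\mu_1}[F].
\end{equation}
In particular, $i$ adopts with probability at most $\theta_i$ in state $\omega_0$.

A direct scheme is \emph{privately persuasive} if following one's signal is a best response when nothing leaks. Arieli and Babichenko~\cite{AB19} show that the optimal utility without leakage is
\begin{equation}\label{eq:opt}
\OPT=\lambda V(N)+(1-\lambda)\max\Big\{\E_{S\sim\mu^\star}V(S)\ :\ \Pr_{S\sim\mu^\star}[i\in S]\le\theta_i\ \text{ for all }i\Big\}.
\end{equation}
They also show that for supermodular $V$ the maximum is attained by the \emph{prefix distribution} $\mu^\star([j])=\theta_j-\theta_{j+1}$ for $0\le j\le n$, where $\theta_0=1$, $\theta_{n+1}=0$ and $[0]=\emptyset$.

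\subsection{Random Leakage and Its Price}

A directed graph $G\sim\cG$ is drawn independently of the state and the signals. Receiver $i$ overhears their in-neighborhood $N_i$, and we call $T_i=N_i\cup\{i\}$ their \emph{view}. The utility of a scheme is the expectation of $V(\{i:a_i(N_i,s)=1\})$. We define $\Pall(\cG)$ and $\Pdir(\cG)$ as $\OPT$ divided by the supremum of this utility over all schemes and over direct schemes, respectively. Neither supremum requires persuasiveness. By \eqref{eq:bayes} and \eqref{eq:opt},
\[
1\le\Pall(\cG)\le\Pdir(\cG).
\]

Let $1\le k\le n$ and $p=k/n$. We consider two specific distributions.
\begin{itemize}
\item In $\Gnp$, each edge is present independently with probability $p$. All results hold for both the directed and the undirected version. An undirected edge leaks in both directions.
\item In $\kER$, the sets $N_i$ are independent, and $N_i$ is a uniform $k$-subset of $N\setminus\{i\}$.
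\end{itemize}

\begin{definition}[Spread leakage]
A distribution $\cG$ is $k$-spread if $\Pr[A\subseteq N_i]\le p^{|A|}$ for all $i\in N$ and $A\subseteq N$.
\end{definition}

The distribution $\Gnp$ is $k$-spread. If $\cG$ is invariant under relabeling and all in-degrees are at most $k\le n/2$, then $\Pr[A\subseteq N_i]\le(k/(n-1))^{|A|}$, so $\cG$ is $2k$-spread. We assume throughout that $n$ exceeds a sufficiently large absolute constant.

\section{Leakage-Robust Schemes via Completion and Decoys}

\subsection{Completing the Adopter Set}

Fix a maximizer $\mu^\star$ in \eqref{eq:opt} and an integer $\tau\in[n]$. For $S\subseteq N$, let $j(S)$ be the $\tau$-th largest element of $S$, or $0$ if $|S|<\tau$. Define
\[
\Head(S)=[j(S)],\qquad \Tail(S)=S\setminus\Head(S),\qquad S^+=\Head(S)\cup\Tail(S).
\]
The \emph{completion} $S^+$ contains $S$, and consists of a prefix and at most $\tau-1$ further receivers. The next lemma pays $n/\tau$ for the head and uses decoys for the tail. The two costs add rather than multiply, which is needed for the sharp exponents.

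\begin{lemma}[Completion and decoys]\label{lem:complete}
Let $\nu$ be a distribution over subsets of $N$, and let $C\ge1$. Say that $i\in S\cap T$ is \emph{covered} at $(S,T)$ if at least one of the following holds:
\begin{itemize}
\item[(a)] $\Pr_{Z\sim\nu}[Z\cap T=S^+\cap T]\ge1/C$;
\item[(b)] no $S'$ in the support of $\mu^\star$ has both $i\in\Tail(S')$ and $(S')^+\cap T=S^+\cap T$.
\end{itemize}
Suppose that for each $S$ in the support of $\mu^\star$, with probability at least $1/2$ over $G\sim\cG$, every $i\in S$ is covered at $(S,T_i)$. Then
\[
\Pdir(\cG)\le2\,(n/\tau+C+1).
\]
The bound is attained by a privately persuasive scheme that depends only on $\mu^\star,\tau,\nu,C$ and the persuasion levels.
\end{lemma}

\begin{proof}
If $j(S)>0$, then the $\tau$ largest elements of $S$ all have level at most $\theta_{j(S)}$. Hence
\begin{equation}\label{eq:head}
\sum_{S:\,j(S)>0}\frac{\mu^\star(S)}{\theta_{j(S)}}\le\frac1\tau\E_{S\sim\mu^\star}\sum_{i\in S}\frac1{\theta_i}\le\frac n\tau,
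\end{equation}
where $S$ ranges over the support of $\mu^\star$, so that all denominators are positive.

Let $\varepsilon=1/(n/\tau+C+1)$. In state $\omega_0$, send $S^+$ for $S\sim\mu^\star$ with probability $\varepsilon$, and send $\emptyset$ otherwise. Let $\mu_1$ be the sum of three parts:
\begin{enumerate}
\item mass $\varepsilon\mu^\star(S)/\theta_{j(S)}$ on $S^+$, for each $S$ in the support with $j(S)>0$;
\item the measure $\varepsilon C\nu$;
\item the remaining mass, which is at least $\varepsilon$ by \eqref{eq:head}, on $N$.
\end{enumerate}
Consider a receiver $i$ with view $T$ who sees ones exactly on $P\subseteq T$, where $i\in P$. Under $\mu_0$ this observation has probability
\[
\varepsilon\Pr_{S\sim\mu^\star}[S^+\cap T=P,\ i\in\Head(S)]+\varepsilon\Pr_{S\sim\mu^\star}[S^+\cap T=P,\ i\in\Tail(S)].
\]
Since $i\in\Head(S)$ implies $\theta_i\ge\theta_{j(S)}$, the first term is at most $\theta_i$ times the mass that part~1 gives to the observation. Since $\Tail(S)\subseteq S$, the second term is at most $\varepsilon\theta_i$. So $i$ adopts if the second term vanishes, or if parts~2 and~3 give the observation mass at least $\varepsilon$. In particular, $i$ adopts when $P=T$, and when $P=S^+\cap T$ with $i$ covered at $(S,T)$.

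The utility is therefore at least $\lambda\varepsilon V(N)+(1-\lambda)\frac\varepsilon2\E_{S\sim\mu^\star}V(S)\ge\frac\varepsilon2\OPT$.

The case $P=T=\{i\}$ gives $\mu_0(s_i=1)\le\theta_i\mu_1(s_i=1)$. Consequently $\mu_0(s_i=0)\ge1-\theta_i\mu_1(s_i=1)\ge\theta_i\mu_1(s_i=0)$, so the scheme is privately persuasive.
\end{proof}

With $\tau=1$ all tails are empty and (b) always holds. Thus, for every $\cG$ and every monotone $V$,
\begin{equation}\label{eq:trivial}
\Pdir(\cG)\le2(n+2).
\end{equation}

\subsection{Decoys at Many Scales}

To imitate a prefix, we blur a random cutoff over a window. A wide window is more likely to contain the true cutoff, while a narrow one meets fewer of the signals that a receiver sees. The best width depends on the receiver's view, so we randomize over widths. Let $h=\lfloor\log(n/k)\rfloor$.

\begin{lemma}[Window decoys]\label{lem:window}
For each integer $1\le R\le h$ there is a distribution $\nu_R$, depending only on $n,k,R$, with the following property. For every $k$-spread $\cG$, every $i\in N$ and every $0\le j\le n$, with probability at least $1-2^{-R(R+1)/2}$ over $G$,
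\[
\Pr_{Z\sim\nu_R}\big[Z\cap T_i=[j]\cap T_i\big]\ge\frac1{C_R},\qquad\text{where }C_R=6(R+1)\,k\,2^R .
\]
\end{lemma}

\begin{proof}
Draw $t$ uniformly from $\{0,\dots,R\}$. Cut $N$ into consecutive intervals of length $2^{h-t}$, the last of which may be shorter. There are at most $2k2^t+1\le3k2^t$ intervals. Pick one uniformly. Let $Z$ contain everything to its left, nothing to its right, and each of its elements independently with probability $1/2$.

Let $I_t$ be the interval at scale $t$ that contains $\max\{j,1\}$. For every $t$,
\[
\Pr\big[Z\cap T_i=[j]\cap T_i\big]\ge\frac{2^{-|T_i\cap I_t|}}{3(R+1)k2^t}.
\]
This is at least $1/C_R$ if $|N_i\cap I_t|\le R-t$. If no $t$ satisfies this inequality, we can greedily choose distinct elements $x_R,x_{R-1},\dots,x_0$ with $x_t\in N_i\cap I_t$. By spreadness and a union bound, such elements exist with probability at most $\prod_{t=0}^R p|I_t|\le\prod_{t=0}^R2^{-t}=2^{-R(R+1)/2}$.
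\end{proof}

\begin{theorem}[Supermodular sender utilities]\label{thm:up-super}
For supermodular $V$ and every $k$-spread $\cG$, we have $\Pdir(\cG)=O(\Phi\sqrt{\log n})$.
\end{theorem}

\begin{proof}
If $k>n/32$, use \eqref{eq:trivial}. Otherwise $h\ge5$. Let $\tau=2^h$ and $R=\lceil\sqrt{2h}\rceil$. Then $n/\tau\le2k$, $4\le R\le h$, and $R(R+1)/2\ge h+2$. Let $\mu^\star$ be the prefix distribution, and note that a prefix is its own completion. Let $\nu$ be the even mixture of $\nu_R$ and the uniform distribution on the $n$ nonempty prefixes, and let $C=2C_R$.

Fix $S=[j]$. By Lemma~\ref{lem:window}, all receivers $i$ with $j-2\tau<i\le j$ satisfy (a), except with probability at most $2\tau\cdot2^{-h-2}=1/2$.

The receivers $i\le j-2\tau$ are always covered. Indeed, suppose that (b) fails. Then $i$ lies in the tail of a prefix $[j']$ with $[j']\cap T_i=[j]\cap T_i$, and $j'<i+\tau\le j-\tau$. All prefixes between $[j']$ and $[j]$ have this same intersection with $T_i$. They have total $\nu$-probability at least $\tau/(2n)\ge1/(4k)\ge1/C$, so (a) holds.

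Lemma~\ref{lem:complete} gives $\Pdir(\cG)=O(kR\,2^R)=O(\Phi\sqrt{\log n})$.
\end{proof}

For general utilities the tail is an arbitrary sparse set. We imitate it by adding independent noise at a random rate.

\begin{theorem}[General sender utilities]\label{thm:up-mono}
Let $L=\ln n$ and $K=\ln\big((k+L)/\sqrt L\big)$. For monotone $V$ and every $k$-spread $\cG$,
\[
\Pdir(\cG)\le k^5\exp\big((1+o(1))\sqrt{LK}\big)\le e^{O(\Psi)} .
\]
\end{theorem}

\begin{proof}
The second inequality holds because $\ln k\le\Psi$ and $\sqrt{LK}\le\Psi$. For the first, \eqref{eq:trivial} lets us assume $k\le\sqrt n$. Put $\xi=\sqrt{LK}$ and
\[
\tau=\Big\lceil\frac n{ke^\xi}\Big\rceil,\qquad r=\Big\lceil\frac{\ln(6n)}\xi\Big\rceil,\qquad \Delta=\lceil8k+\ln(6n)\rceil,\qquad R=\big\lceil\sqrt{2\log(6n)}\big\rceil .
\]
Then $r\le\Delta$ and $R\le h$. Let $\nu$ be the law of $Z_1\cup Z_2$ for the following independent sets. The set $Z_1$ is drawn from $\nu_R$. To form $Z_2$, draw $\gamma$ uniformly from $[0,1]$ and include each receiver independently with probability $\gamma$.

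Fix $S$ and $i\in S$. Spreadness gives
\[
\Pr\big[|N_i\cap\Tail(S)|\ge r\big]\le\big(p(\tau-1)\big)^r\le e^{-\xi r},\qquad \Pr\big[|N_i|\ge\Delta\big]\le(ek/\Delta)^\Delta\le e^{-\Delta}.
\]
Both bounds are at most $1/(6n)$, as is the failure probability of Lemma~\ref{lem:window} for $j=j(S)$. So with probability at least $1/2$, none of the three failures occurs for any $i\in S$. In that case $|T_i|\le\Delta$ and $a:=|T_i\cap\Tail(S)|\le r$, and hence
\[
\Pr[Z_2\cap T_i=\Tail(S)\cap T_i]=\int_0^1\gamma^a(1-\gamma)^{|T_i|-a}\,d\gamma=\frac1{(|T_i|+1)\binom{|T_i|}a}\ge\frac1{(\Delta+1)(e\Delta/r)^r}.
\]
Also $Z_1$ agrees with $\Head(S)$ on $T_i$ with probability at least $1/C_R$. Thus (a) holds with $C=C_R(\Delta+1)(e\Delta/r)^r$.

It remains to estimate $C$. We have $\frac12\ln L\le K\le\ln k+\ln L$, so $K\to\infty$. Moreover, $\sqrt{L/K}\le r\le\sqrt{L/K}+2$ and $\Delta/r\le9e^K\sqrt K$. Therefore
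\[
\ln C\le2\ln k+O(\sqrt L)+\big(\sqrt{L/K}+2\big)(1+o(1))K\le5\ln k+(1+o(1))\xi .
\]
Since $n/\tau\le ke^\xi$, Lemma~\ref{lem:complete} completes the proof.
\end{proof}

\section{Lower Bounds on the Price of Robustness}\label{sec:lower}

Our lower bounds share one plan. We draw a random \emph{context} $W$ that resembles a typical neighborhood, and add a few \emph{probes}, chosen from designated groups of receivers. An \emph{observer} who overhears the context and the probes can compute $a_x(W,s)$ for each probe $x$, whatever the signals mean. We show that the sender must persuade such observers with non-negligible probability, and then apply \eqref{eq:bayes} to what they can compute.

\subsection{Planting Probes in a Random Neighborhood}

Fix a scheme. Let $f_i(s)=\Pr_G[a_i(N_i,s)=0]$ and $\beta=4\log n$. We say that a profile $s$ \emph{supports} a set $S$ if $\sum_{i\in S}f_i(s)\le\beta$. The first lemma shows that only these profiles matter.

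\begin{lemma}\label{lem:support}
Let $\cG$ be $\Gnp$ or $\kER$, and let $S$ contain two receivers of level $\theta$. In state $\omega_0$, the probability that all of $S$ adopts while $s$ does not support $S$ is at most $\theta/n^2$.
\end{lemma}

\begin{proof}
Given $s$, all of $S$ adopts with probability at most $\prod_{i\in S}(1-f_i(s))^{1/2}$. In the directed models this follows from the independence of the neighborhoods. In the undirected model it follows from Finner's inequality~\cite{Fin92}: if events $F_i$ are determined by independent variables, and each variable is used by at most two events, then $\Pr[\bigcap_i F_i]\le\prod_i\Pr[F_i]^{1/2}$.

Let $i_1,i_2$ be the two receivers. If $s$ does not support $S$, the product is at most
\[
\tfrac12\big(1-f_{i_1}(s)+1-f_{i_2}(s)\big)\,e^{-(\beta-2)/2}.
\]
Average over $s\sim\mu_0$, using $\E[1-f_i(s)]\le\theta_i$ and $e^{-(\beta-2)/2}\le n^{-2}$.
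\end{proof}

To pass from typical neighborhoods to those containing probes, we use a standard consequence of the data-processing inequality. For distributions $P,Q$, an event $F$ and $E>0$, with relative entropy measured in bits,
\begin{equation}\label{eq:kl}
P(F)\le2^{-E}\quad\Longrightarrow\quad Q(F)\le\frac{\KL(Q\|P)+1}E .
\end{equation}
Call $W\subseteq N$ \emph{$p$-random} if it contains each receiver independently with probability $p$. Under $\Gnp$, the view $T_i$ has the law of $W\cup\{i\}$, so $f_i(s)=\Pr_W[a_i(W,s)=0]$.

\begin{lemma}[Cost of planting]\label{lem:plant}
Let $W$ be $p$-random and let $x_t$ be uniform in $B_t\subseteq N$ for $t\in[m]$, all independently. Suppose that each $B_t$ intersects at most $g$ of the sets $B_1,\dots,B_m$, counting itself and repetitions. Let $P$ and $Q$ be the laws of $W$ and $W\cup\{x_1,\dots,x_m\}$. Then
\[
\KL(Q\|P)\le\sum_{t=1}^m\log\Big(1+\frac g{p|B_t|}\Big).
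\]
\end{lemma}

\begin{proof}
For a fixed set $X$ of size at most $m$, we have $\Pr[W\cup X=T]\le p^{-m}\1{X\subseteq T}P(T)$. Averaging over the probes gives $Q(T)/P(T)\le\prod_t|T\cap B_t|/(p|B_t|)$. Take logarithms and apply Jensen's inequality, using $\E_{T\sim Q}|T\cap B_t|\le p|B_t|+g$.
\end{proof}

\subsection{Supermodular Utilities}

Write $\Lambda=\log n$. The hard instance has a large supply of probes for the early steps of a binary search and a smaller supply for the later steps.

\begin{example}[Hard instance with supermodular utility]\label{ex:tree}
Take a complete binary tree of depth $m$ whose number of leaves satisfies
\[
M=2^m\le M^\star:=\Phi/(2^{12}\Lambda^2).
\]
Give each node $v$ at depth $d$ its own block $B_v$ of $b_d=\lfloor n/(2\Lambda2^d)\rfloor$ receivers. Order the nodes so that each comes after its left subtree and before its right subtree, and denote this order by $\prec$. If $v$ is the $j$-th node, the receivers in $B_v$ have level $\theta_v=n^{-3j}$. All remaining receivers have level $0$. For each leaf $c$ let $S_c=\bigcup_{v\preceq c}B_v$, and set
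\[
V(S)=\sum_{\text{leaves }c}\frac{\1{S_c\subseteq S}}{\theta_c},\qquad \lambda=\frac1{2V(N)} .
\]
\end{example}

Since $M^\star\le n$, the blocks use at most $(m+1)n/(2\Lambda)\le n$ receivers. The function $V$ is monotone and supermodular. Under the prefix distribution, $S\supseteq S_c$ with probability $\theta_c$, so $\OPT\ge M/2$. The choice of $M^\star$ ensures that a leaf block is large enough to pay for planting one probe at every depth. We verify this in Appendix~\ref{app:numerics}.

\begin{lemma}\label{lem:numerics}
In Example~\ref{ex:tree}, $b_d\ge n/(4\Lambda2^d)\ge2$ for all $d\le m$. Moreover, the quantities
\[
E=\log\frac{b_m}\beta\qquad\text{and}\qquad\Gamma=\sum_{d=0}^{m-1}\log\Big(1+\frac{2\Lambda}{p\,b_d}\Big)
\]
satisfy $\Gamma+3\le E\le\Lambda$.
\end{lemma}

Fix a scheme, under either $\Gnp$ or $\kER$, and define
\[
w=\sum_{\text{leaves }c}\frac{\Pr_{s\sim\mu_0}[s\text{ supports }S_c]}{\theta_c}.
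\]
By Lemma~\ref{lem:support}, the utility of the scheme is at most $\frac12+w+M/n^2\le w+1$. Our task is to bound $w$, and we may assume $w\ge1$. Define a probability distribution on pairs of a profile and a leaf by
\[
\pi(s,c)=\frac{\mu_0(s)\,\1{s\text{ supports }S_c}}{w\,\theta_c}.
\]

Draw a context $W$, and a uniform $x_v\in B_v$ for each node $v$, independently of each other and of $(s,c)$. A \emph{search} assigns to each internal node $v$ a randomized rule that chooses a child of $v$ using only $W$, $x_v$ and their signals. Let $\hat c$ be the leaf reached from the root. Let $X_c$ be the set of probes $x_v$ at the proper ancestors $v$ of $c$. The observer is $x_c$.

\begin{lemma}[Search]\label{lem:search}
Let $(s,c)\sim\pi$, and let $v_d$ be the ancestor of $c$ at depth $d$.
\begin{itemize}
\item[(1)] For every distribution of $W$ and every search, $\Pr[\hat c=c\text{ and }a_{x_c}(W\cup X_c,s)=1]\le1/w$.
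\item[(2)] For an independent $G\sim\cG$, we have $\sum_{d<m}\Pr\big[a_{x_{v_d}}(N_{x_{v_d}},s)\ne\1{v_d\prec c}\big]\le2^{1-E}$.
\end{itemize}
\end{lemma}

\begin{proof}
For (1), fix $W$, all the $x_v$, and the coins of the search. For each fixed leaf $c$, the event $\hat c=c$ is determined by the signals on $W\cup X_c$. Since $\pi(s,c)\le\mu_0(s)/(w\theta_c)$, inequality \eqref{eq:bayes} bounds the probability by $\frac1w\sum_c\Pr_{\mu_1}[\hat c=c]=\frac1w$.

For (2), first consider the ancestors $v\prec c$. Their blocks are disjoint subsets of $S_c$ of size at least $b_m$, and $s$ supports $S_c$. So they contribute at most $\beta/b_m=2^{-E}$ in total. Each pair of a leaf $c$ and an ancestor $v\succ c$ contributes at most $\theta_v/(w\theta_c)\le n^{-3}$, by \eqref{eq:bayes}. There are at most $n^2$ such pairs, and $1/n\le2^{-E}$.
\end{proof}

\begin{theorem}\label{thm:low-super}
For all $1\le k\le n$, some instance with a supermodular sender utility has
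\[
\Pall(\Gnp)=\Omega(\Phi/\log^3n).
\]
\end{theorem}

\begin{proof}
The claim is trivial if $M^\star<1$. Otherwise use Example~\ref{ex:tree} with $m=\lfloor\log M^\star\rfloor$. Let $W$ be $p$-random, and let the search go right at $v$ if and only if $a_{x_v}(W,s)=1$. A leaf $c$ below $v$ is in the right subtree exactly when $v\prec c$. So Lemma~\ref{lem:search}(2) gives $\Pr[\hat c\ne c]\le2^{1-E}\le1/E$.

Now fix $(s,c)$ in the support of $\pi$. Since $s$ supports $S_c\supseteq B_c$, we have $\Pr[a_{x_c}(W,s)=0]\le\beta/b_m=2^{-E}$. By Lemma~\ref{lem:plant} with $g=1$, the law of $(x_c,W\cup X_c)$ has relative entropy at most $\Gamma$ with respect to the law of $(x_c,W)$. Hence \eqref{eq:kl} and Lemma~\ref{lem:numerics} give
\[
\Pr[a_{x_c}(W\cup X_c,s)=0]\le\frac{\Gamma+1}E\le1-\frac2E .
\]
By Lemma~\ref{lem:search}(1), $1/w\ge2/E-1/E\ge1/\Lambda$. Every scheme therefore earns at most $\Lambda+1$, while $\OPT\ge M/2\ge M^\star/4$.
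\end{proof}

\subsection{General Monotone Utilities}

Each probe in a binary search costs the sender a factor $2$. With a general utility, a probe can cost much more. We force a sparse set of receivers to adopt, and let the observer check both that some of them would adopt and that almost no one else would.

\begin{example}[Hard instance with two persuasion levels]\label{ex:lines}
Let $q$ be a prime and $b=\lfloor n/(2q^2)\rfloor\ge2$. Give each point of the plane $\mathbb F_q^2$ its own cell of $b$ receivers of level $1/q$, and let $A$ be the union of the cells. All other receivers have level $1/q^2$. For each of the $q^2$ non-vertical lines $c$, let $A_c$ be the union of the cells on $c$, and let $H_c$ be a separate group of $b$ receivers outside $A$. Put $S_c=A_c\cup H_c$. Set $V(S)=\1{S\supseteq S_c\text{ for some }c}$ and $\lambda=1/n$.
\end{example}

For a uniform line $c$, the set $S_c$ meets the constraints in \eqref{eq:opt}. So $\OPT=1$.

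\begin{theorem}\label{thm:low-mono}
If $1\le k\le n^{o(1)}$, then for a suitable $q$, Example~\ref{ex:lines} has
\[
\Pall(\Gnp)\ge\exp\big((1/\sqrt2-o(1))\,\Psi\big).
\]
\end{theorem}

\begin{proof}
Let $L=\ln n$, $\kappa=\frac12\ln(k+L)$ and $\xi=\sqrt{L\kappa}=\Psi/\sqrt2$. Then $\kappa=o(\xi)$ and $\xi=o(L)$. Choose a prime $q\in[e^\xi,2e^\xi]$, so that $b\ge n/(4q^2)=n^{1-o(1)}$. Fix a constant $\eta\in(0,1)$ and put
\[
r=\big\lfloor(1-\eta)\sqrt{L/\kappa}\big\rfloor,\qquad d=\big\lceil\sqrt{L(k+L)}/(\ln L)^2\big\rceil .
\]
Note that $r\to\infty$, $r\le\sqrt L\le d$ and $\ln d=O(\kappa)$.

Fix a scheme, and let $\varepsilon$ be the $\mu_0$-probability that $s$ supports some $S_c$. By Lemma~\ref{lem:support}, the utility is at most $\varepsilon+2/n$.

Draw the following independently of each other and of $s$: a $p$-random context $W$, a list $U$ of $d$ independent uniform samples from $A$, and, for each line $c$, a list $X_c$ of $r$ independent uniform samples from $A_c$ and a uniform observer $h_c\in H_c$. Let $Z=\{i\in A:a_i(W,s)=1\}$. Let $F_c$ be the event that $X_c\subseteq Z$ and $U\cap Z=\emptyset$. Given the random choices, $F_c$ is determined by the signals on $W\cup U\cup X_c$. We estimate from both sides the sum
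\[
\sigma=\sum_c\Pr_{\mu_0}\big[F_c\text{ and }a_{h_c}(W\cup U\cup X_c,s)=1\big].
\]

\paragraph{Upper bound on $\sigma$.}
Let $z=|Z|/|A|$ and $z_c=|Z\cap A_c|/|A_c|$. By \eqref{eq:bayes},
\[
\sigma\le\frac1{q^2}\sum_c\Pr_{\mu_1}[F_c]=\E_{s\sim\mu_1,\,W}\ \E_c\big[z_c^r(1-z)^d\big].
\]
Fix $s$ and $W$. The points of a uniform line in different columns are pairwise independent, and each is uniform in its column. So $z_c$ has mean $z$ and variance at most $1/q$. By Chebyshev's inequality, $z_c\le u:=z+1/d$ except with probability $d^2/q$. When this holds, $z_c^r(1-z)^d\le e\cdot u^re^{-ud}\le(r/d)^r$, because $u^re^{-ud}$ is maximized at $u=r/d$. Thus
\begin{equation}\label{eq:sigma-up}
\sigma\le d^2/q+(r/d)^r .
\end{equation}

\paragraph{Lower bound on $\sigma$.}
Suppose that $s$ supports $S_c$. Then $\Pr[X_c\not\subseteq Z]\le r\beta/b=o(1)$ and $\Pr[a_{h_c}(W,s)=0]\le\beta/b=n^{-1+o(1)}$. Apply Lemma~\ref{lem:plant} with $g=2d$, $p|A_c|\ge k/(4q)$ and $p|A|\ge k/4$. The relative entropy of $W\cup U\cup X_c$ with respect to $W$ is at most
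\[
r\log(1+8dq/k)+d\log(1+8d/k).
\]
The first term is at most $(1-\eta+o(1))\log n$. The second is $o(\log n)$: it is $O(d^2/k)$ when $k\ge L$, and $d=O(L/(\ln L)^2)$ when $k<L$. By \eqref{eq:kl}, $a_{h_c}(W\cup U\cup X_c,s)=1$ with probability at least $\eta-o(1)$.

The event $U\cap Z\ne\emptyset$ does not depend on $c$, and by \eqref{eq:bayes} it has probability at most $d/q$ under $\mu_0$. Keeping one supported $S_c$ for each profile that has one, we obtain
\begin{equation}\label{eq:sigma-low}
\sigma\ge(\eta-o(1))\,\varepsilon-d/q .
\end{equation}

Finally, $\ln(d/r)\ge\kappa-2\ln\ln L=(1-o(1))\kappa$ and $d^2/q\le e^{-(1-o(1))\xi}$. Combining \eqref{eq:sigma-up} and \eqref{eq:sigma-low} gives $\varepsilon+2/n\le e^{-(1-\eta-o(1))\xi}$, uniformly over schemes. The theorem follows because $\eta$ is arbitrary.
\end{proof}

\begin{corollary}\label{cor:mono}
Over instances with monotone utilities, the worst-case values of $\Pall(\Gnp)$ and $\Pdir(\Gnp)$ are both $e^{\Theta(\Psi)}$, uniformly in $1\le k\le n$. For $1\le k\le\ln n$, both are $\exp\big((1/\sqrt2+o(1))\sqrt{\ln n\ln\ln n}\big)$.
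\end{corollary}

\begin{proof}
The upper bounds follow from Theorem~\ref{thm:up-mono}, in which $K=\frac12\ln\ln n+O(1)$ when $k\le\ln n$. The lower bound for $k\le\ln n$ is Theorem~\ref{thm:low-mono}. If the uniform lower bound failed, the logarithm of the price would be $o(\Psi)$ along a sequence on which $\ln k/\ln n$ converges. A limit of $0$ contradicts Theorem~\ref{thm:low-mono}. A positive limit contradicts Theorem~\ref{thm:low-super}, since $\Phi\ge k$ and $\Psi=O(\ln n)$.
\end{proof}

\subsection{Exactly $k$ Leaks per Receiver}

In $\kER$, an observer with $m$ probes has room for a context of only $k-m$ signals, while each probe acts on $k$ signals. Threshold secret sharing could exploit this gap. One-bit signals cannot, because anything that they reveal very reliably from $k$ samples can already be guessed from $k-m$. The next lemma makes this precise. It is similar in spirit to lower bounds on share size in threshold secret sharing~\cite{BGK16}.

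\begin{lemma}[Shortening the context]\label{lem:short}
Let $(s,\ell)\in\{0,1\}^n\times\{0,1\}$ be random, and let $x$ be an independent random receiver. Suppose that a deterministic rule guesses $\ell$ with error probability $\delta$ from $x$, a list of $t+m$ independent uniform receivers, and the signals of all these receivers. Then for every $\alpha\in(0,1]$, a randomized rule that uses a list of only $t$ receivers has error probability at most $2\delta\alpha^{-m}+3(2\alpha)^{t/2}$.
\end{lemma}

\begin{theorem}\label{thm:kER}
For integers $1\le k\le n^{1/4}$, the worst-case value of $\Pdir(\kER)$ over supermodular instances is $\tilde\Theta(\min\{2^k,\Phi\})$. For $k\le\sqrt{\log n}$, it is $\Theta(2^k)$.
\end{theorem}

We prove the lemma in Appendix~\ref{app:short} and the theorem in Appendix~\ref{app:kER}.

\section{Discussion and Open Problems}

\paragraph{Direct vs indirect schemes.}
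On $\Gnp$, direct schemes are nearly optimal in the worst case over instances. This fails badly for other leakage distributions, as we show in Appendix~\ref{app:sep}.

\begin{proposition}\label{prop:sep}
If $n$ is a power of two, there are a supermodular instance and a deterministic leakage pattern with $\Pall=1$ and $\Pdir\ge n/12$.
\end{proposition}

By \eqref{eq:trivial}, this gap is the largest possible up to a constant factor.

\paragraph{The value of knowing the network.}
In the directed $\Gnp$, one given view contains another with probability $p(1-p(1-p))^{n-2}$. For $3\ln n\le k\le n/2$, a union bound shows that with high probability no view contains another. A sender who knew the graph would then obtain the full private optimum~\cite{BTXZ22}. In this range, the price we computed is due to uncertainty about who talks to whom.

\paragraph{Remaining gaps.}
For monotone utilities and $\ln n<k\le n^{o(1)}$, the exponents in Theorems~\ref{thm:up-mono} and~\ref{thm:low-mono} differ by a factor of at most $\sqrt2+o(1)$. Can indirect schemes improve the leading constant there? Also, our hard instances reward only the unanimous adoption of large groups, so that the luckiest receiver decides the outcome. It would be interesting to know how the price decreases when the sender can tolerate a given fraction of refusals.

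\appendix

\section{Details for Section~\ref{sec:lower}}

\subsection{Proof of Lemma~\ref{lem:numerics}}\label{app:numerics}

\begin{proof}
Let $y=\sqrt{2\log(n/k)}$, so that $\Phi=k2^y$ and $n/\Phi=2^{y^2/2-y}\ge2^{-1/2}$. Then $n/(2\Lambda M)\ge2^{10}\Lambda$. Rounding down therefore loses at most a factor $2$, and $b_d\ge n/(4\Lambda2^d)\ge2$. It follows that
\[
\Lambda\ge E\ge\log\frac n{16\Lambda^2M^\star}=\frac{y^2}2-y+8 .
\]
Next, $2\Lambda/(pb_d)\le8\Lambda^22^d/k\le2^{y-1-(m-d)}$. For every real $u$ we have $\log(1+2^u)\le\max\{u,0\}+2^{-|u|}\log e$ and $\sum_{i\in\mathbb Z}2^{-|u-i|}\le3$. Hence
\[
\Gamma\le\sum_{i\ge1}\log(1+2^{y-1-i})\le\frac{(y-1)^2}2+3\log e\le\frac{y^2}2-y+5\le E-3.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:short}}\label{app:short}

\begin{proof}
Let $W$ be the list of $t$ receivers. The new rule draws a fresh sample $(s',\ell')$ from the conditional law of $(s,\ell)$ given $(x,W,s_x,s_W)$, and outputs $\ell'$. On observations of probability zero it answers arbitrarily. The tuple $(s',\ell',x,W)$ has the same law as $(s,\ell,x,W)$, and $s'$ agrees with $s$ on $x$ and $W$. Let $\rho$ be the fraction of the $n$ coordinates on which $s$ and $s'$ agree.

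Extend $W$ by $m$ fresh uniform receivers. With conditional probability $\rho^m$, the two profiles agree on these as well. The original rule then gives the same answer on both, so it errs on one of them if $\ell\ne\ell'$. Therefore
\[
\Pr[\ell\ne\ell'\text{ and }\rho\ge\alpha]\le2\delta\alpha^{-m}.
\]

It remains to bound $\Pr[\rho<\alpha]$. Given $x$ and $W$, call a value of $(s_x,s_W)$ \emph{rare} if its probability is less than a threshold $\zeta$. There are at most $2^{t+1}$ values, so a rare one occurs with probability at most $2^{t+1}\zeta$. Given $x$ and $W$, any particular pair $(s,s')$ whose value is not rare has probability at most $\Pr[s]\Pr[s']\,\1{s_W=s'_W}/\zeta$. For a pair with $\rho<\alpha$, the indicator has expectation at most $\alpha^t$ over $W$. So $\Pr[\rho<\alpha]\le2^{t+1}\zeta+\alpha^t/\zeta$. With $\zeta=(\alpha^t/2^{t+1})^{1/2}$, this equals $2\sqrt2\,(2\alpha)^{t/2}$.
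\end{proof}

\subsection{Proof of Theorem~\ref{thm:kER}}\label{app:kER}

\begin{proof}
By~\cite[Theorem~3.3]{HQY25}, $\Pdir=O(2^k)$ whenever all in-degrees are at most $k$. Since $\kER$ is $2k$-spread, Theorem~\ref{thm:up-super} also gives $\Pdir=\tilde O(\Phi)$.

For the lower bound, use Example~\ref{ex:tree} with $m=\min\{k-1,\lfloor\log M^\star\rfloor\}$, and fix a direct scheme with $w\ge1$. Let $t=k-m\ge1$. The context $W$ is now a list of $t$ independent uniform receivers. Note that $M\le kn^{o(1)}$ and $2^{-E}\le kn^{-1+o(1)}$.

\paragraph{The search.}
Let $Y$ be a list of $k$ independent uniform receivers, and let $x$ be any receiver. Except with probability $k^2/n$, the entries of $Y$ are distinct and differ from $x$. Conditioned on this, they form a set distributed as $N_x$. By Lemma~\ref{lem:search}(2), at each depth $d$ the action $a_{x_{v_d}}(Y,s)$ therefore equals $\1{v_d\prec c}$, except with probability $2^{1-E}+k^2/n\le k^2n^{-1+o(1)}$.

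At each internal node $v$, we apply Lemma~\ref{lem:short} to $\pi$ conditioned on $c$ lying below $v$, with
\[
x=x_v,\qquad \ell=\1{v\prec c},\qquad \alpha=\tfrac12\Lambda^{-6/t}.
\]
The search goes right if the resulting rule outputs $1$. If the conditioning event has probability zero, the rule at $v$ is arbitrary.

We have $\alpha^{-m}=M\Lambda^{6m/t}$. If $m>t$, then $k<2m$ and $m\le\log\Phi\le\log(2m)+\sqrt{2\Lambda}$, so $m=O(\sqrt\Lambda)$. Thus $\alpha^{-m}\le kn^{o(1)}$ in all cases. The bound in Lemma~\ref{lem:short} is affine in $\delta$, so we may average it over the nodes at each depth. This gives
\[
\Pr[\hat c\ne c]\le m\big(k^3n^{-1+o(1)}+3\Lambda^{-3}\big)\le4\Lambda^{-2}.
\]

\paragraph{The observer.}
Fix $(s,c)$ in the support of $\pi$. Let $Y'$ list the $t$ entries of $W$ and the $m$ probes of $X_c$ in uniformly random order. Let $n_d$ be the number of its entries in $B_{v_d}$. Summing over the possible positions of the probes, and using that the blocks are disjoint, we find that the density of $Y'$ with respect to the law of $Y$ is
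\[
\frac1{k(k-1)\cdots(t+1)}\prod_{d<m}\frac{n\,n_d}{b_d}\ \le\ \prod_{d<m}\frac{n\,n_d}{t\,b_d}.
\]
Here $\E n_d=1+tb_d/n$. By Jensen's inequality, the relative entropy is at most $\sum_{d<m}\log(1+n/(tb_d))$. This is at most $\Gamma$, because $k/t\le1+m\le2\Lambda$.

Consider the event that $x_c$ and the entries of the list are all distinct, and that $x_c$ refuses upon overhearing the list. For $Y$, it has probability at most $\beta/b_m=2^{-E}$. For $Y'$, it therefore has probability at most $(\Gamma+1)/E$, by \eqref{eq:kl}. Any repetition among $Y'$ and $x_c$ involves an entry of $W$, so one occurs with probability at most $k^2/n\le\Lambda^{-2}$.

\paragraph{Conclusion.}
Lemma~\ref{lem:search}(1) now gives
\[
\frac1w\ge1-\frac{\Gamma+1}E-\frac5{\Lambda^2}.
\]
By Lemma~\ref{lem:numerics}, the right side is at least $1/\Lambda$. Hence $\Pdir(\kER)\ge M/(2\Lambda+2)=\tilde\Omega(\min\{2^k,\Phi\})$.

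If $k\le\sqrt\Lambda$, then $m=k-1$, since $\log M^\star\ge(\sqrt2-o(1))\sqrt\Lambda$. In this case $E=(1-o(1))\Lambda$ and $\Gamma\le\sum_{d<m}\log(1+8\Lambda^22^d)\le(\frac12+o(1))\Lambda$. So $w\le3$, and $\Pdir(\kER)\ge M/8=2^k/16$.
\end{proof}

\section{Direct vs Indirect Schemes on a Known Network}\label{app:sep}

\begin{proof}[Proof of Proposition~\ref{prop:sep}]
Take a complete binary tree with $M=n/2$ leaves and put one receiver at each node. Define the levels, $V$ and $\lambda$ as in Example~\ref{ex:tree}, so that $\OPT\ge M/2$. The one remaining receiver $z$ has level $0$ and does not affect $V$. Each internal node overhears $z$, each leaf overhears its proper ancestors, and nothing else leaks.

An indirect scheme attains $\OPT$ by using one-time pads, as in~\cite{BTXZ22,GP25}. Draw the optimal private recommendations. Add an independent uniform key bit, modulo $2$, to the recommendation of each internal node, and give all the keys to $z$. Every node then learns its own recommendation together with independent noise. Hence $\Pall=1$.

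Now fix a direct scheme. For $y\in\{0,1\}$, let $\hat c_y$ be the leaf reached by going right at exactly those internal nodes that would adopt if the signal of $z$ were $y$. The event $\hat c_y=c$ is determined by the signals that $c$ overhears. If all of $S_c$ adopts and no ancestor $v\succ c$ does, then $\hat c_{s_z}=c$ and $c$ adopts. By \eqref{eq:bayes},
\[
\Pr_{\mu_0}[\text{all of }S_c\text{ adopts}]\le\theta_c\Big(\Pr_{\mu_1}[\hat c_0=c]+\Pr_{\mu_1}[\hat c_1=c]+n^{-2}\Big).
\]
Divide by $\theta_c$, sum over $c$, and add the contribution of at most $1/2$ from state $\omega_1$. The utility is at most $3$, so $\Pdir\ge M/6=n/12$.
\end{proof}

\end{document}
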